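\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\Un}{\mathrm U}\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\tb}{\tilde b}\newcommand{\tm}{\tilde m}\newcommand{\tg}{\tilde g}
\renewcommand{\Re}{\mathrm{Re}\,}

\title{Free energies of unitary chiral models at all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free energy of the $\Un(N)$ principal chiral model converges as $N\to\infty$, at every 't~Hooft coupling and every external field, whenever the interaction is transitive, sufficiently spread out and has a spectral gap. Transitive Ramanujan graphs of large degree and tori with Kac interactions are examples. Without a gap, we obtain the free energy and the master field below the mean-field critical coupling, and at all couplings in a field. The free energy then also converges in infinite volume on $\Z^d$.
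\end{abstract}

\section{Introduction}

For a non-commutative polynomial $V$ in independent unitary Brownian motions, Dahlqvist \cite{D} showed that $N^{-2}\log\E[e^{zN\Tr V}]$ converges when $z$ lies in a small disc. In gauge theory and statistical mechanics, the couplings of main interest are real and not small, and phase transitions separate them from the origin. The purpose of this paper is to reach all of them for one of the standard lattice models, the principal chiral model. The reference measure will be the Haar measure, which is the large time limit of the Brownian motion.

\medskip
\textbf{Free energies of matrix models:} It is not known whether the free energy of a general multi-matrix model has a limit. A positive answer would allow one to replace the limsup by a limit in Voiculescu's microstates free entropy; see the introduction of \cite{GM}. The natural candidate for describing the limit, the non-microstates entropy, was recently shown to be wrong in general \cite{OAI,J2}. Convergence has been established for small potentials \cite{CGM,D}, for strongly coupled lattice gauge theory \cite{Ch}, and for convex potentials \cite{GS,J}. It also holds for models that spherical integrals reduce to their eigenvalues \cite{GZ,GH}, and some Hermitian models have been analysed at very low temperature \cite{GM}. Among non-convex models, to our knowledge only those reducible to eigenvalues have been treated at all couplings.

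\medskip
\textbf{Chiral models:} Let $\ep>0$. We call \emph{$\ep$-coupling} a real symmetric $n\times n$ matrix $P$ with zero diagonal, row sums equal to $1$ and spectrum in $[-\ep,1]$, which is invariant under a transitive group of permutations of the $n$ sites. It has \emph{gap $\gamma$} if its restriction to the orthogonal complement of the constants is at most $1-\gamma$. For $\beta,h\ge0$, let
\begin{equation}\label{model}
Z_N=\int_{\Un(N)^n}\exp\Big(\beta N\sum_{u,v}P_{uv}\Tr(U_uU_v^*)+2\beta hN\sum_u\Re\Tr\,U_u\Big)\prod_udU_u ,
\end{equation}
and $F_N(\beta,h)=(nN^2)^{-1}\log Z_N$. For $h=0$, this is also Wilson's gauge theory on a complex with two vertices, $n$ edges and plaquettes $U_uU_v^*$. A survey of the physics literature is \cite{RCV}. On the complete graph, the model reduces to one set of eigenvalues. It was analysed there in \cite{RT,B+}, and undergoes a phase transition, located near $\beta=1$ for large $n$. No such reduction is known for a general graph.

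\begin{thm}\label{main}
For every $\gamma>0$ there is $\ep>0$ such that, for every $\ep$-coupling with gap $\gamma$, the free energy $F_N(\beta,h)$ converges as $N\to\infty$ for all $\beta\ge0$ and $h\ge0$.
\end{thm}

The number $\ep$ depends neither on $n$ nor on $(\beta,h)$, so that a single graph is treated over its whole phase diagram, the transition included. The limit is given by the variational formula (\ref{formula}). By convexity, for each $h$ the normalized action converges in probability at all but countably many $\beta$. Here are two families of examples.
\begin{enumerate}
\item The random walk on a vertex-transitive graph, of any size, whose non-trivial normalized eigenvalues are smaller in modulus than an absolute constant. Non-bipartite Ramanujan Cayley graphs of large degree are of this kind.
\item On the torus $(\Z/L\Z)^d$ with $2r\le L\le\ell r$, the Kac interaction of integer range $r$,
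\begin{equation}\label{kac}
P_{uv}=\frac{1_{u\ne v}}{r^d-1}\prod_{i=1}^d\Big(1-\frac{|u_i-v_i|}{r}\Big)_+ ,
\end{equation}
as soon as $r^d$ is large in terms of $\ell$. Indeed, the formula for the Fej\'er kernel shows that $P\ge-1/(r^d-1)$, with a gap depending only on $\ell$.
\end{enumerate}

\textbf{Master field and infinite volume:} The gap is needed only to control the Goldstone modes. When these are absent, we also obtain the analogue of \cite[Theorem 1.2]{D}.

\begin{thm}\label{field}
For every $\gamma>0$ there is $\ep>0$ such that the following holds for every $\ep$-coupling. If $\beta\le1-\gamma$ or $h\ge\gamma$, then $F_N(\beta,h)$ converges. Moreover, for every word $w$ in the $U_u$ and $U_u^*$, the variable $\frac1N\Tr\,w$ converges in probability towards a constant under the Gibbs measure of (\ref{model}).
\end{thm}

\begin{coro}\label{infinite}
For the interaction (\ref{kac}) with $r^d$ large in terms of $\gamma$, the limit $\lim_{N}\lim_{L}F_N(\beta,h)$ exists whenever $\beta\le1-\gamma$ or $h\ge\gamma$.
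\end{coro}

These results do not settle the problem for general potentials. Nor do they cover the nearest-neighbour model on $\Z^d$, or the ordered phase at $h=0$ in infinite volume.

\medskip
\textbf{Method:} A Gaussian transformation turns (\ref{model}) into an integral of a product of one-link, or Br\'ezin--Gross--Witten, integrals. This is the starting point of \cite{RT}. For vector spins at high temperature, Bauerschmidt and Bodineau \cite{BB} observed that the resulting measure is log-concave, because the covariance of a spin is bounded in any field. Two things go wrong here. First, the constant mode is not log-concave at large $\beta$. This is a mild problem, as one can condition on its singular values. Second, the covariance of a unitary spin is not bounded: a field that is small in a few directions and large in the others makes it blow up. Such defects must be excluded at every density, however small, since nothing is known about the matrix model they would form.

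We replace the one-link integral by a majorant with bounded Hessian, built from a concavity property. The modified model converges, by the diffusion method used for convex potentials in \cite{GS,J}. We then show, by moving one or two singular values at a time, that the modification changes $Z_N$ only by a factor $e^{O(N)}$.

\medskip
\textbf{Organisation of the paper:} Section \ref{s2} studies the one-link integral and its majorant. Section \ref{s3} proves convergence for the modified model in a fixed background. Section \ref{s4} contains the two estimates that exclude defects, and Section \ref{s5} draws the conclusions.

\section{The one-link integral and its large $N$ limit}\label{s2}

\subsection{Definition and scaling}

On $M_N(\C)$ we write $\tau=\frac1N\Tr$ and $\la A,B\ra=\Re\tau(AB^*)$. The associated norm is $\|\cdot\|_2$ and the operator norm is $\|\cdot\|$. For tuples of matrices, scalar products are summed. Gradients and Lipschitz constants of matrix functions refer to $\la\cdot,\cdot\ra$. Vectors of $\R^N$ are identified with diagonal matrices. A \emph{Ginibre matrix} has density proportional to $e^{-N^2\|G\|_2^2}$. Let
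$$b(A)=\frac1{N^2}\log\int_{\Un(N)}e^{2N^2\la A,U\ra}dU .$$
This function is convex, invariant under left and right unitary multiplication, and satisfies $\|\nabla b\|\le2$. We write $b(A)=f(x)$, where $x\in\R_+^N$ lists the eigenvalues of $A^*A$, and $M_i(x)=N\partial_if(x)$.

For a partition $\lambda$, let $H_\lambda$ be the product of its hook lengths and $(N)_\lambda=\prod_{\square\in\lambda}(N+c_\square)$, where $c_\square$ is the content of a box. From $e^{\Tr X}=\sum_\lambda s_\lambda(X)/H_\lambda$ and Schur orthogonality,
\begin{equation}\label{series}
e^{N^2f(x)}=\sum_{\ell(\lambda)\le N}\frac{s_\lambda(N^2x)}{H_\lambda\,(N)_\lambda}.
\end{equation}
In particular, $f$ is analytic in a neighbourhood of $\R_+^N$.

\subsection{Concavity}

Call $g:(0,\infty)\to\R_+$ \emph{admissible} if it is convex, $g(t)\le t^{-1/2}$, and $tg(t)$ is non-decreasing. Such a function is non-increasing, and strictly decreasing where it is positive. The next proof uses the well-known expression of the one-link integral as a limit of chiral random matrix partition functions \cite{SV}.

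\begin{lem}\label{concave}
The function $f$ is concave on $\R_+^N$. For every $x\in(0,\infty)^N$ there is an admissible $g$ such that $M_i(x)=g(x_i)$ for all $i$.
\end{lem}

\begin{proof}
Let $W$ be a positive Hermitian $p\times p$ matrix with density proportional to $e^{-\Tr W}$ and eigenvalues $w_k$. Set $R_p(y)=\E\prod_{i=1}^N\det(y_i+W)$. By the dual Cauchy identity, the product equals $\sum_\lambda s_\lambda(y)s_{\hat\lambda}(w)$, where $\lambda_1\le p$ and $\hat\lambda=(N-\lambda'_p,\dots,N-\lambda'_1)$. Recall that $\E s_\mu(W)=(p)_\mu s_\mu(1^p)$; see \cite{HSS}. Moreover,
$$s_{\hat\lambda}(1^p)=s_{\lambda'}(1^p)=H_\lambda^{-1}\prod_{\square\in\lambda}(p-c_\square),\qquad (p)_{\hat\emptyset}=(N)_\lambda\,(p)_{\hat\lambda}.$$
Hence
$$\frac{R_p(N^2x/p)}{R_p(0)}=\sum_{\ell(\lambda)\le N,\ \lambda_1\le p}\frac{s_\lambda(N^2x)}{H_\lambda(N)_\lambda}\prod_{\square\in\lambda}\Big(1-\frac{c_\square}p\Big).$$
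Each factor of the last product lies in $[0,N]$. As $p\to\infty$, the sum therefore converges to (\ref{series}) locally uniformly on $\C^N$. The function $(y,W)\mapsto e^{-\Tr W}\prod_i\det(y_i+W)$ is log-concave on $\{y\ge0,\,W\ge0\}$. By Pr\'ekopa's theorem on marginals \cite{P}, $R_p$ is log-concave, so $f$ is concave.

Now fix $y=N^2x/p$. Let $\E_y$ refer to the density proportional to $\prod_{k<l}(w_k-w_l)^2\prod_ke^{-w_k}\prod_{i,k}(y_i+w_k)$, and put
$$g_p(t)=\frac Np\,\E_y\sum_k\frac1{N^2t/p+w_k}.$$
Then $g_p$ is convex, $tg_p(t)$ is increasing, and $g_p(x_i)\to M_i(x)$. For $z>0$, integrating by parts against the vector field $(w_k/(w_k+z))_k$ gives
$$z\,\E_y\Big(\sum_k\frac1{w_k+z}\Big)^2+\E_y\sum_{i,k}\frac{w_k}{(w_k+z)(w_k+y_i)}=\E_y\sum_k\frac{w_k}{w_k+z}\le p .$$
Thus $g_p(t)\le t^{-1/2}$, and any subsequential limit of $(g_p)$ has the required properties.
\end{proof}

\begin{lem}\label{bounds}
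Let $x\in(0,\infty)^N$ and $\rho^2=\max_jx_j$. For every $i$,
$$\frac1{1+\sqrt{x_i}}\le M_i(x)\le\frac{\rho^2}{x_i},$$
and if $\rho<1/2$, then $M_i(x)\le1+4\rho^2$.
\end{lem}

\begin{proof}
Set $d_{ij}=(M_j-M_i)/(x_i-x_j)$ for $j\ne i$, and $d_{ii}=-\partial_iM_i$. These functions extend continuously to $\R_+^N$, and they are non-negative by Lemma \ref{concave}. We first derive the equation of Br\'ezin and Gross \cite{BG}. Let $A=\sqrt x$ have distinct entries, and let $U$ have density proportional to $e^{2N^2\la A,U\ra}$. Adding $tE_{ji}$ to $A$, with $j\neq i$, preserves $x_ix_j$ and increases $x_i+x_j$ by $|t|^2$. Adding $tE_{ii}$ turns $x_i$ into $|\sqrt{x_i}+t|^2$. Applying $\partial_t\partial_{\bar t}$ to $e^{N^2b}$ gives, in both cases,
$$\E|U_{ji}|^2=\delta_{ij}\,x_iM_i^2+\tfrac1N(M_j-x_id_{ij}).$$
Summing over $j$, we obtain on all of $\R_+^N$
\begin{equation}\label{BGeq}
x_iM_i^2+\frac1N\sum_j(M_j-x_id_{ij})=1 .
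\end{equation}
Since $M_j-x_id_{ij}=M_i-x_jd_{ij}\le M_i$, we get $x_iM_i^2+M_i\ge1$. This implies the lower bound.

If a coordinate of $x$ vanishes, (\ref{BGeq}) gives $\tau(M)=1$. Concavity of $f$ in the direction $(1,\dots,1)$ then shows that $\tau(M)\le1$ everywhere. With $g$ as in Lemma \ref{concave}, it follows that $g(\rho^2)\le1$, and so $x_ig(x_i)\le\rho^2$.

Finally, (\ref{BGeq}) and $\tau(M)\le1$ yield $\frac1N\sum_jd_{ij}\le M_i^2$. Therefore
$$M_i=\tau(M)+\frac1N\sum_j(x_j-x_i)d_{ij}\le1+\rho^2M_i^2 .$$
This holds on the whole segment $[0,x]$, and $M_i(0)=1$. For $\rho<1/2$ it excludes the value $2$, so $M_i<2$ by continuity. Hence $M_i\le1+4\rho^2$.
\end{proof}

\begin{rmk}
There is no bound on $M_i$ uniform in $x$ and $N$. If $x_1=0$ and the other coordinates tend to infinity, then $M_1\to N$.
\end{rmk}

\subsection{A majorant with bounded Hessian}

Fix $\kappa>0$. With $x$ the eigenvalues of $A^*A$, and inequalities between vectors read coordinatewise, set
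\begin{equation}\label{cap}
\tb(A)=\max_{y\ge x}\{f(y)-\kappa\,\tau(y-x)\}\ \ge\ b(A).
\end{equation}
The maximum is attained because $f(y)\le2\tau(\sqrt y)$. By concavity,
\begin{equation}\label{inactive}
\tb(A)=b(A)\quad\text{whenever}\quad\max_iM_i(x)\le\kappa .
\end{equation}

\begin{lem}\label{trunc}
The functions $\tb$ and $\kappa\|\cdot\|_2^2-\tb$ are convex, so that $\tm=\frac12\nabla\tb$ exists and is $\kappa$-Lipschitz. For every invertible $A$ there is an admissible $g$ with the following properties, where $\tg=\min(\kappa,g)$ and $\mu(a)=a\tg(a^2)$ for $a\in\R$.

i) $\tm(A)=A\tg(A^*A)$. The function $\mu$ is $\kappa$-Lipschitz and $|\mu|\le1$.

ii) Every singular value $a$ of $A$ satisfies $\tg(a^2)\ge\min(\kappa,\frac1{1+a})$. If $\kappa>1$, then $g(\|A\|^2)\le1$.

iii) If $\tb(A)>b(A)$, then $\tg(a^2)=\kappa$ for the smallest singular value $a$ of $A$.

iv) The maximum in (\ref{cap}) is attained at $y=x\vee t$ for some $t\in[0,\kappa^{-2}]$.
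\end{lem}

\begin{proof}
A function of the singular values is convex on $M_N(\C)$ as soon as its restriction to real diagonal matrices is convex \cite{L}. The function $s\mapsto f(s^2)$ is convex on $\R^N$ and non-decreasing in each $|s_i|$. Hence
$$\tb(s)=\max_{z\in\R^N}\{f(s^2+z^2)-\kappa\tau(z^2)\}$$
is convex. So is $\kappa\tau(s^2)-\tb(s)=\min_{y\ge s^2}\{\kappa\tau(y)-f(y)\}$, being a partial minimum of a convex function over a convex set of pairs $(s,y)$.

Let $A=\sqrt x$, let $y$ be a maximizer in (\ref{cap}), and let $g$ be associated with $y$ by Lemma \ref{concave}. Then $g(y_i)\le\kappa$, with equality if $y_i>x_i$. Thus $M_i(y)=\tg(x_i)$ for all $i$. The coordinates with $y_i>x_i$ all equal the unique $t$ with $g(t)=\kappa$, which is at most $\kappa^{-2}$, and the others are at least $t$. This gives iii) and iv). Differentiating at fixed $z=\sqrt{y-x}$ gives the formula for $\tm$. The bounds on $\mu$ follow from $-g\le tg'\le0$ and $g\le t^{-1/2}$. The first part of ii) is Lemma \ref{bounds} applied to $y$. That lemma also provides $i$ with $g(y_i)\le1$. If $\kappa>1$, then $y_i=x_i$, and $g(\|A\|^2)\le g(x_i)\le1$.
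\end{proof}

\subsection{Large $N$ limit}

We shall use the following case of \cite[Theorem 1.1]{GH}. Suppose that $A_N,B_N\in M_N(\C)$ are bounded in norm, and that their symmetrized singular value distributions converge to measures of finite logarithmic energy. Then $N^{-2}\log\iint e^{2N\Re\Tr(A_N^*UB_NV^*)}dU\,dV$ converges to a function of these two measures.

\begin{lem}\label{limit}
Let $(A_N)$ be bounded in norm, with singular value distribution converging to $\nu$. Then $b(A_N)$ and $\tb(A_N)$ converge to limits depending only on $\nu$. For each $\alpha>0$ there is a real polynomial $p$, depending only on $\nu$ and $\alpha$, such that
$$\limsup_N\|\tm(A_N)-A_Np(A_N^*A_N)\|_2\le\alpha .$$
\end{lem}

\begin{proof}
The normalized logarithm above is locally Lipschitz in $(A_N,B_N)$, uniformly in $N$. By approximation, the assumption on the energy can be dropped, and $B_N=\Id$ gives the claim for $b$. The claim for $\tb$ follows from Lemma \ref{trunc} iv), the quantities to be maximized being equicontinuous in $t$.

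For the last claim we may assume that $A_N$ is invertible. Let $\mu_N$ be given by Lemma \ref{trunc}, and let $\nu_N$ be the singular value distribution. For any real polynomial $p$, the functions $t\mapsto\tb(A_N+tA_Np(A_N^*A_N))$ converge pointwise and have uniformly Lipschitz derivatives. Their derivatives at $0$, namely $2\int\mu_N(a)\,ap(a^2)\,\nu_N(da)$, therefore converge to a limit depending only on $\nu$ and $p$. The $\mu_N$ are odd and equi-Lipschitz, so all their locally uniform limit points define the same element of $L^2(\nu)$. It remains to approximate this element by an odd polynomial.
\end{proof}

\section{Free energy in a fixed background}\label{s3}

Let $\eta\in(0,\frac14]$. In this section, $K$ is a positive semidefinite real $n\times n$ matrix with constant positive diagonal, such that
\begin{equation}\label{convex}
\kappa\|K\|\le1-\eta/2 .
\end{equation}
Let $\xi=(\xi_u)_{u\le n}$ be independent Ginibre matrices, and $\phi=K^{1/2}\xi$. For unitary matrices $U_u$,
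\begin{equation}\label{HS}
\E\exp\Big(2N^2\sum_u\la\phi_u,U_u\ra\Big)=\exp\Big(N\sum_{u,v}K_{uv}\Tr(U_uU_v^*)\Big).
\end{equation}
For $S\in M_N(\C)$, define
$$\Psi(S)=\frac1{N^2}\log\E\exp\Big(N^2\sum_u\tb(S+\phi_u)\Big),$$
and let $\PP_S$ be the law of $\xi$ tilted by this exponential. The function $\Psi$ is convex, depends only on the singular values, and satisfies $\|\nabla\Psi\|\le2n$. We say that $S$ is \emph{regular} if
$$\PP_S\big(\tb(S+\phi_u)=b(S+\phi_u)\big)\ge\eta/5\qquad\text{for every }u .$$
This property, too, depends only on the singular values of $S$.

\subsection{Concentration}

\begin{lem}\label{conc}
i) If $\Xi$ is a real $L$-Lipschitz function of $\xi$, then $\PP_S(|\Xi-\E_S\Xi|\ge t)\le2e^{-\eta N^2t^2/2L^2}$.

ii) $\E_S\|\phi_u-\E_S\phi_u\|\le\sigma$, where $\sigma=C_1\sqrt{K_{uu}/\eta}$ and $C_1$ is an absolute constant.

iii) There is $C$, independent of $N$ and $S$, such that for every regular $S$,
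$$\E_S\exp\Big(-N^2\sum_u(\tb-b)(S+\phi_u)\Big)\ge e^{-CN}.$$
\end{lem}

\begin{proof}
By Lemma \ref{trunc} and (\ref{convex}), the density of $\PP_S$ is $e^{-N^2\mathcal V}$, with $\mathcal V-\frac\eta2\|\xi\|_2^2$ convex. Point i) is then the usual concentration inequality for uniformly log-concave measures \cite[Section 4.4]{AGZ}. For unit vectors $e,e'\in\C^N$, the function $\Re e^*\phi_ue'$ is $\sqrt{NK_{uu}}$-Lipschitz. A union bound over a $\frac14$-net of the sphere, of size at most $9^{2N}$, gives ii). The function $(\tb-b)(S+\phi_u)$ is $4\sqrt{K_{uu}}$-Lipschitz. If it vanishes with probability at least $\eta/5$, then its mean is $O(1/N)$ by i), and Jensen's inequality gives iii).
\end{proof}

\subsection{Convergence}

\begin{prop}\label{conv}
Let $S_N\ge0$ be bounded diagonal matrices whose spectral distribution converges to $\nu$. Then $\Psi(S_N)$ converges to a limit depending only on $\nu$. Moreover, for each $\alpha>0$ there is a tuple $Q$ of $*$-polynomials in $S_N$ and finitely many independent Ginibre matrices, with coefficients independent of $N$, which can be coupled with $\xi\sim\PP_{S_N}$ so that $\limsup_N\E\|\xi-Q\|_2\le\alpha$.
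\end{prop}

\begin{proof}
For $t\in[0,1]$, let $\PP_{S,t}$ be defined as $\PP_S$, with $t\tb$ in place of $\tb$. It is the invariant law of
$$d\xi(\theta)=\big(D(\xi(\theta))-\xi(\theta)\big)d\theta+N^{-1}dB(\theta),\qquad D(\xi)=tK^{1/2}\big(\tm(S+\phi_u)\big)_u ,$$
where $B$ is a standard Brownian motion for $\la\cdot,\cdot\ra$. The map $D$ is $(1-\eta/2)$-Lipschitz, and it is bounded uniformly in $N$. We compare the stationary solution with the Euler scheme of step $\ell<1$ driven by the same $B$,
$$\xi^0=0,\qquad\xi^{k+1}=(1-\ell)\xi^k+\ell D(\xi^k)+\sqrt{2\ell}\,G^k ,$$
where the $G^k$ are independent tuples of Ginibre matrices. The errors $e_k=\E\|\xi(k\ell)-\xi^k\|_2$ satisfy $e_0\le C$ and $e_{k+1}\le(1-\ell\eta/2)e_k+C\ell^{3/2}$, with $C$ independent of $N$. So $e_k\le\alpha/2$ for suitable $\ell$ and $k$, independent of $N$.

Any $*$-polynomial in $S_N$ and the $G^j$ is almost surely bounded in norm, and converges in $*$-distribution to a limit determined by $\nu$ \cite[Chapter 5]{AGZ}. Its norm $\|\cdot\|_2$ is uniformly integrable. Applying Lemma \ref{limit} at each step, and using that $D$ is Lipschitz, we see by induction that each $\xi^k$ is approximated arbitrarily well by such polynomials, chosen in terms of $\nu$ alone. This proves the second claim, for every $t$.

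Since $\tb$ is $2$-Lipschitz, Lemma \ref{limit} now shows that $\E_{S_N,t}\sum_u\tb(S_N+\phi_u)$ converges to a function of $(\nu,t)$. This quantity is bounded uniformly in $t$ and $N$, and its integral over $t\in[0,1]$ is $\Psi(S_N)$.
\end{proof}

\section{Two estimates on the local fields}\label{s4}

Let $P$ be an $\ep$-coupling. We may assume that $\beta>0$ and $\gamma\le\frac12$. We set
$$\eta=\gamma/2,\qquad\rho=\sqrt\eta/4,\qquad\delta=10^{-5}\rho^3,\qquad\beta'=(1+2\ep)\beta .$$
From now on, ``$\ep$ small'' means small in terms of $\gamma$ alone. As $\Tr P=0$, we have $n\ge1/\ep$.

Two choices of $(K,\kappa)$ are made below. Both satisfy $K_{uu}\le2\beta\ep$ and $\kappa\le2/\beta$. Let $\sigma$ be as in Lemma \ref{conc}, and $\omega=\kappa\sigma$. Then, as $\ep\to0$,
\begin{equation}\label{small}
\sigma\to0\ \text{ uniformly in }\beta\le2,\qquad\omega\to0\ \text{ uniformly in }\beta\ge\tfrac12 .
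\end{equation}
Both estimates rest on the following lemma.

\begin{lem}\label{response}
Let $s\in\R_+^N$, and let $A=s+\psi$ be an almost surely invertible random matrix with $\E\|\psi\|\le\sigma$. Let $\mu$ be the random function attached to $A$ by Lemma \ref{trunc}, and $q_j=\E\,\Re\tm(A)_{jj}$. Then

i) $|\Re\tm(A)_{jj}-\mu(s_j)|\le\kappa\|\psi\|$;

ii) $q_j\ge s_j\min(\kappa,\frac1{1+s_j})-\omega$;

iii) if $s_j=\min_is_i$, then $\kappa s_j\,\PP(\tb(A)>b(A))\le q_j+3\omega$.
\end{lem}

\begin{proof}
Let $\varpi$ be the spectral measure of $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ in the vector $(e_j,e_j)/\sqrt2$. Then $\Re\tm(A)_{jj}=\int\mu\,d\varpi$ and $\int|a-s_j|^2\varpi(da)\le\|\psi\|^2$. This gives i). On the support of $\varpi$, the function $\mu$ dominates the $\kappa$-Lipschitz function equal to $\min(\kappa a,\frac a{1+a})$ for $a\ge0$ and to $\kappa a$ for $a\le0$. This gives ii).

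For iii), the smallest singular value $a$ of $A$ is within $\|\psi\|$ of $s_j$. If $\tb(A)>b(A)$, then $\mu(a)=\kappa a$, and so $\mu(s_j)\ge\kappa s_j-2\kappa\|\psi\|$. In any case $\mu(s_j)\ge0$, and we conclude by i).
\end{proof}

\subsection{A scalar background}\label{s42}

Here we take
$$K=\beta(P+2\ep\,\Id),\qquad\kappa=\frac1{(1+\eta)\beta}.$$
Then $K$ is invertible and $\|K\|=\beta'$, so (\ref{convex}) holds for $\ep$ small.

\begin{prop}\label{reg1}
If $\ep$ is small, and $\beta\le1-\gamma$ or $h\ge\gamma$, then $S=\beta h\,\Id$ is regular.
\end{prop}

\begin{proof}
By transitivity and invariance under unitary and complex conjugation, $\E_S\,\tm(S+\phi_u)=q\,\Id$, with $q$ real and independent of $u$. The function $t\mapsto\Psi(t\,\Id)$ is even and convex, with derivative $2nq$ at $\beta h$. Hence $q\in[0,1]$. Gaussian integration by parts gives $\E_S\phi_u=\beta'q\,\Id$. So $A=S+\phi_u$ can be written as $s\,\Id+\psi$, with $s=\beta h+\beta'q$ and $\E_S\|\psi\|\le\sigma$.

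Suppose that $\beta\le1-\gamma$, so that $\kappa\ge1+\eta$. With probability at least $\frac12$, we have $\|\psi\|\le2\sigma\le\rho/2$. On this event, Lemma \ref{bounds} bounds all the $M_i$ by $1+4\rho^2$ if $s\le\rho/2$, and by $\big(\frac{s+2\sigma}{s-2\sigma}\big)^2$ otherwise. For $\ep$ small, both bounds are less than $\kappa$, and (\ref{inactive}) applies.

Otherwise $\beta\ge\frac12$ and $h\ge2\eta$, so that $\kappa s\ge(q+2\eta)/(1+\eta)$. Once $3\omega\le\eta/2$, Lemma \ref{response} iii) gives
$$\PP_S\big(\tb(A)>b(A)\big)\le(1+\eta)\frac{q+3\omega}{q+2\eta}\le\frac{(1+\eta)(1+\eta/2)}{1+2\eta}\le1-\frac\eta4 .\qedhere$$
\end{proof}

\subsection{The constant mode as a background}\label{s43}

Assume now that $P$ has gap $\gamma$, that $\beta\ge\frac12$, and that $h\le\gamma$. Let $\Pi$ be the orthogonal projection of $\R^n$ onto the constants. We take
$$K=\beta(P+2\ep\,\Id)-\beta'\Pi,\qquad\kappa=\frac{1+\eta}\beta .$$
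Then $K$ vanishes on the constants, and its other eigenvalues lie in $[\beta\ep,\beta(1-2\eta+2\ep)]$. So (\ref{convex}) holds for $\ep$ small. Since $\sum_u\phi_u=0$, transitivity gives $\E_S\phi_u=0$ for every $S$. Lemma \ref{response} therefore applies under $\PP_s$ to $A=s+\phi_u$, for any $s\in\R_+^N$, and
\begin{equation}\label{grad}
\partial_{s_j}\Psi(s)=\tfrac{2n}N\,q_j(s).
\end{equation}

Let $\Phi$ be $\sqrt{\beta'/n}$ times a Ginibre matrix independent of $\xi$. Set
$$c=n\beta h/\beta',\qquad\Theta(\Phi)=b(c\Phi)+\Psi(\Phi),\qquad R=\beta'+\beta h+3\sqrt{\beta'/n},$$
and let $\Q$ be the law of $\Phi$ tilted by $e^{N^2\Theta(\Phi)}$.

\begin{prop}\label{reg2}
If $\ep$ is small, then $\Q(\|\Phi\|\le R\text{ and }\Phi\text{ is regular})\to1$ as $N\to\infty$.
\end{prop}

Let $s_1,\dots,s_N$ be the singular values of $\Phi$ in random order, and $x_j=s_j^2$. Under $\Q$, the vector $x$ has a density $\pi$ proportional to $\prod_{k<l}(x_k-x_l)^2e^{nN^2\Gamma(x)}$, where $\Gamma(x)=\Theta(\sqrt x)/n-\tau(x)/\beta'$. By (\ref{grad}),
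\begin{equation}\label{force}
N\partial_j\Gamma(x)=\frac{q_j}{s_j}-\frac1{\beta'}+\frac{c^2}nM_j(c^2x).
\end{equation}
The last term is non-negative, and it does not decrease when $j$ is replaced by an index with a smaller coordinate.

\begin{lem}\label{move}
There is an absolute constant $C_0$ with the following property. Let $v=e_j$ or $v=e_j-e_i$, and let $t_0,\theta>0$. Suppose that for every $x$ in a Borel set $\mathcal B$ and every $t\in[t_0,2t_0]$, we have $x+tv\in\R_+^N$ and $N\big(\Gamma(x+tv)-\Gamma(x)\big)\ge\theta$. Then $\Q(x\in\mathcal B)\le e^{-(n\theta-C_0)N}$.
\end{lem}

\begin{proof}
Let $C_0=-4\inf_{z\ne0}\int_1^2\log|1+t/z|\,dt$, which is finite. At most $2N$ of the differences $x_k-x_l$ change along $v$. By Jensen's inequality, for $x\in\mathcal B$,
$$\frac1{t_0}\int_{t_0}^{2t_0}\pi(x+tv)\,dt\ge e^{(n\theta-C_0)N}\pi(x).$$
The integral of the left-hand side over $\mathcal B$ is at most $1$.
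\end{proof}

\begin{proof}[Proof of Proposition \ref{reg2}]
The measure $\Q$ is invariant for the diffusion
$$d\Phi=\big(\tfrac{\beta'}{2n}\nabla\Theta(\Phi)-\Phi\big)dt+N^{-1}\sqrt{\beta'/n}\,dB .$$
Since $\|\nabla\Theta\|\le2(n+c)$, Duhamel's formula writes its stationary solution as $\sqrt{\beta'/n}$ times a Ginibre matrix, plus a matrix of norm at most $\beta'+\beta h$. The norm of a Ginibre matrix tends to $2$, so $\Q(\|\Phi\|\le R)\to1$.

We next prove three statements, each holding with $\Q$-probability tending to $1$. Each time we apply Lemma \ref{move} to at most $N^2$ sets, with $\theta$ depending only on $\gamma$. This suffices because $n\ge1/\ep$. Primes will denote the coordinates of $x'=x+tv$, for $0\le t\le2t_0$.

\smallskip
\noindent\emph{(A) Every $j$ with $s_j\ge\delta\beta$ satisfies $q_j\le(1+\eta/2)s_j/\beta$.}

Suppose that this fails for $j$. Take $v=e_j$ and $t_0=\eta\delta^2\beta^2/8$. Then $s_j'\le(1+\eta/8)s_j$, and $q_j$ does not decrease along the path, because $\Psi$ is convex. By (\ref{force}), $N\partial_j\Gamma(x')\ge\eta/(4\beta)$. We can take $\theta=\eta^2\delta^2/64$.

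\smallskip
\noindent\emph{(B) If $\beta\ge1+\eta/2$, then $\min_js_j\ge\delta\beta$.}

Suppose that $s_j<\delta\beta$. Take $v=e_j$ and $t_0=\delta^2\beta^2$. Then
$$1+s_j'\le(1-\eta/3+2\delta)\beta\le(1-\eta/4)\beta .$$
By Lemma \ref{response} ii), $N\partial_j\Gamma(x')\ge\eta/(4\beta)-\omega/s_j'$. Since $s_j'\ge\sqrt t$, integration in $t$ gives a gain of at least $(\eta\delta^2/4-3\omega\delta)\beta$. By (\ref{small}), we can take $\theta=\eta\delta^2/8$.

\smallskip
\noindent\emph{(C) If $\beta\le1+\eta/2$, then $\min_js_j\ge\delta\beta$ or $\max_js_j\le\rho/2$.}

Here $\kappa\ge1+\eta/3$, and $R\le2$ for $\ep$ small. Suppose that $s_j<\delta\beta$, and that $s_i=\max_ks_k$ lies in $(\rho/2,2]$. Take $v=e_j-e_i$ and $t_0=\delta^2$. Then $x_j'\le6\delta^2$ and $s_i'\ge s_i-2\delta$. Let $g$ be attached to $A=s'+\phi_u$, and let $a=\|A\|$. Since $\tg$ is non-increasing, we always have $\tg(x_j')\ge\tg(x_i')$.

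For $\ep$ small, the event $\|\phi_u\|\le\delta$ has $\PP_{s'}$-probability at least $\frac12$. On this event, $s_i'-\delta\le a\le s_i'+3\delta$, whence
$$a\le3,\qquad a^2-x_j'\ge\rho^2/5,\qquad a^2/x_i'\le1+15\delta/\rho .$$
By Lemma \ref{trunc} ii), $\frac14\le g(a^2)\le1$, whereas $g(64)\le\frac18$. By convexity, the slope of $g$ on $(0,a^2]$ is at most $-2^{-9}$. With $c_1=\rho^2/2560$, we get $\tg(x_j')\ge g(a^2)+c_1$. On the other hand, since $g$ is non-increasing and $tg(t)$ is non-decreasing,
$$\tg(x_i')\le g(a^2)\max(1,a^2/x_i')\le g(a^2)+15\delta/\rho\le g(a^2)+c_1/2 .$$
Lemma \ref{response} i) and (\ref{force}) now give
$$N(\partial_j-\partial_i)\Gamma(x')\ge c_1/4-2\omega/s_j' .$$
The gain is at least $c_1\delta^2/4-6\omega\delta$, and we can take $\theta=c_1\delta^2/8$.

\smallskip
It remains to see that (A), (B) and (C) imply regularity. Let $A=s+\phi_u$ and $s_j=\min_ks_k$. If $s_j\ge\delta\beta$, then (A) and Lemma \ref{response} iii) give, for $\ep$ small,
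$$\PP_s\big(\tb(A)>b(A)\big)\le\frac{1+\eta/2+3\omega/\delta}{1+\eta}\le1-\frac\eta5 .$$
Otherwise $\beta\le1+\eta/2$ and $\max_ks_k\le\rho/2$. Then $\|A\|\le\rho$ with probability at least $\frac12$. In that case, Lemma \ref{bounds} bounds the $M_i$ by $1+\eta/4\le\kappa$, and (\ref{inactive}) applies.
\end{proof}

\section{Applications}\label{s5}

\subsection{Convergence of the free energies}

\begin{proof}[Proof of the first part of Theorem \ref{field}]
Take $K$ and $\kappa$ as in Section \ref{s42}, and $S=\beta h\,\Id$. By (\ref{HS}),
$$e^{2n\beta\ep N^2}Z_N=\E\exp\Big(N^2\sum_ub(S+\phi_u)\Big).$$
By Proposition \ref{reg1} and Lemma \ref{conc} iii), the right-hand side lies between $e^{N^2\Psi(S)-CN}$ and $e^{N^2\Psi(S)}$. Proposition \ref{conv} shows that $\Psi(S)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the previous proof, we may assume that $\beta\ge\frac12$ and $h\le\gamma$. We use the notation of Section \ref{s43}. Applying (\ref{HS}) to $K+\beta'\Pi$ gives
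$$e^{2n\beta\ep N^2}Z_N=\E\exp\Big(N^2\sum_ub(\beta h\,\Id+\Phi+\phi_u)\Big).$$
The law of $\beta h\,\Id+\Phi$ has density $\exp(2N^2c\la\Phi,\Id\ra-N^2c\beta h)$ with respect to that of $\Phi$. We make this change of variables, and then average over left multiplication of $(\Phi,\phi)$ by a unitary matrix. This yields
$$e^{(2n\beta\ep+c\beta h)N^2}Z_N=\tilde Z_N\int\E_\Phi\exp\Big(-N^2\sum_u(\tb-b)(\Phi+\phi_u)\Big)\Q(d\Phi),\qquad\tilde Z_N=\E e^{N^2\Theta(\Phi)} .$$
By Proposition \ref{reg2} and Lemma \ref{conc} iii), the integral lies in $[\frac12e^{-CN},1]$ for large $N$. The function $\Theta$ is convex and bi-invariant, hence non-decreasing in each singular value. Using Proposition \ref{reg2} again, we get for large $N$
$$\tfrac12\tilde Z_N\le\E\big[e^{N^2\Theta(\Phi)}1_{\|\Phi\|\le R}\big]\le\E e^{N^2\Theta(s\wedge R)}\le\tilde Z_N .$$

By Lemma \ref{limit} and Proposition \ref{conv}, $\Theta(S_N)$ converges to a limit $\Theta_\infty(\nu)$ whenever $0\le S_N\le R$ has limiting spectral distribution $\nu$. Since $\Theta$ is Lipschitz uniformly in $N$, the function $\Theta_\infty$ is continuous on the compact set of probability measures on $[0,R]$, and the convergence is uniform. Under the Gaussian law, the singular value distribution of $\Phi$ satisfies a large deviation principle at speed $N^2$ with a good rate function $I$ \cite[Section 5.5]{HP}. Write $\nu^R$ for the image of $\nu$ under $a\mapsto a\wedge R$. Varadhan's lemma gives
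\begin{equation}\label{formula}
\lim_{N\to\infty}F_N(\beta,h)=-2\beta\ep-\frac{\beta^2h^2}{\beta'}+\frac1n\sup_\nu\big\{\Theta_\infty(\nu^R)-I(\nu)\big\}.
\end{equation}
\end{proof}

\subsection{The master field}

\begin{proof}[Proof of the second part of Theorem \ref{field}]
Keep the notation of Section \ref{s42}. Consider the law of $(U,\xi)$ with density proportional to
$$\exp\Big(-N^2\|\xi\|_2^2+2N^2\sum_u\la S+\phi_u,U_u\ra\Big).$$
Under this law, $U$ follows the Gibbs measure, and $\xi=K^{1/2}U+G$ with $G$ an independent tuple of Ginibre matrices. In particular, there is $R_1$ such that $\max_u\|\xi_u\|\le R_1$ with probability tending to $1$. By Proposition \ref{reg1} and Lemma \ref{conc} iii), the law of $\xi$ has density at most $e^{CN}$ with respect to $\PP_S$.

Let $\chi$ truncate the singular values of each component at $R_1$. This map is $1$-Lipschitz, being the projection onto a convex set. So for any word $w$, the function $\tau(w(\chi(\xi)))$ is Lipschitz, uniformly in $N$. Its expectation under $\PP_S$ converges, by Proposition \ref{conv}. By Lemma \ref{conc} i), its deviations have probability exponentially small in $N^2$. Hence $\tau(w(\xi))$ converges in probability to a constant under the joint law.

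Let $Y=K^{1/2}U$. By asymptotic freeness, $\tau(w(Y+G))-\tau(w(Y))$ is, up to an error vanishing in probability, a polynomial in the traces of shorter words in $Y$. By induction on the length, all the $\tau(w(Y))$ converge in probability to constants. As $K$ is invertible, the same holds for $U$.
\end{proof}

\subsection{Infinite volume}

\begin{proof}[Proof of Corollary \ref{infinite}]
Write $F_{N,L}$ for the free energy on the torus of side $L$. The interaction has finite range and $|\tau(U_uU_v^*)|\le1$. Cutting a large torus into boxes of side $L$ therefore shows that $F_{N,\infty}=\lim_LF_{N,L}$ exists, and that $|F_{N,L}-F_{N,\infty}|\le C/L$ with $C$ independent of $N$. For each $L\ge2r$, the sequence $F_{N,L}$ converges by Theorem \ref{field}. Hence $F_{N,\infty}$ converges.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ} G. Anderson, A. Guionnet, O. Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.
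\bibitem{BB} R. Bauerschmidt, T. Bodineau, A very simple proof of the LSI for high temperature spin systems, \emph{J. Funct. Anal.} 276 (2019).
\bibitem{BG} E. Br\'ezin, D. Gross, The external field problem in the large $N$ limit of QCD, \emph{Phys. Lett. B} 97 (1980).
\bibitem{B+} R. Brower, M. Campostrini, K. Orginos, P. Rossi, C.-I. Tan, E. Vicari, Critical behavior of simplicial chiral models, arXiv:hep-th/9508015.
\bibitem{Ch} S. Chatterjee, Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit, \emph{Comm. Math. Phys.} 366 (2019).
\bibitem{CGM} B. Collins, A. Guionnet, \'E. Maurel-Segala, Asymptotics of unitary and orthogonal matrix integrals, \emph{Adv. Math.} 222 (2009).
\bibitem{D} A. Dahlqvist, Free energies and fluctuations for the unitary Brownian motion, \emph{Comm. Math. Phys.} 348 (2016), arXiv:1409.7793.
\bibitem{GH} A. Guionnet, J. Huang, Large deviations asymptotics of rectangular spherical integral, arXiv:2106.07146.
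\bibitem{GM} A. Guionnet, \'E. Maurel-Segala, Matrix models at low temperature, arXiv:2210.05239.
\bibitem{GS} A. Guionnet, D. Shlyakhtenko, Free diffusions and matrix models with strictly convex interaction, \emph{Geom. Funct. Anal.} 18 (2009).
\bibitem{GZ} A. Guionnet, O. Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} 188 (2002).
\bibitem{HSS} P. Hanlon, R. Stanley, J. Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices, \emph{Contemp. Math.} 138 (1992).
\bibitem{HP} F. Hiai, D. Petz, \emph{The semicircle law, free random variables and entropy}, American Mathematical Society, 2000.
\bibitem{J} D. Jekel, An elementary approach to free entropy theory for convex potentials, \emph{Anal. PDE} 13 (2020).
\bibitem{J2} D. Jekel, On counterexamples to the unification of free entropy, arXiv:2610.27243.
\bibitem{L} A. Lewis, The convex analysis of unitarily invariant matrix functions, \emph{J. Convex Anal.} 2 (1995).
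\bibitem{OAI} OpenAI, A finite-entropy separation of microstates and nonmicrostates free entropy, preprint, 2026.
\bibitem{P} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem{RCV} P. Rossi, M. Campostrini, E. Vicari, The large-$N$ expansion of unitary-matrix models, arXiv:hep-lat/9609003.
\bibitem{RT} P. Rossi, C.-I. Tan, Simplicial chiral models, arXiv:hep-th/9412182.
\bibitem{SV} E. Shuryak, J. Verbaarschot, Random matrix theory and spectral sum rules for the Dirac operator in QCD, \emph{Nucl. Phys. A} 560 (1993).
\end{thebibliography}

\end{document}
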